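\documentclass{amsart}
\usepackage{amsfonts,amssymb}

\newtheorem{theorem}{Theorem}
\numberwithin{equation}{section}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}
\title{On the Adaptive Capacity of a Quantum Channel.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Receivers that measure the outputs of a classical-quantum channel separately,
but in any number of adaptive rounds, are studied through the operator
martingale of a linear filtering equation. Two conjectures of Shor are
decided: adaptivity gives no gain for two mixed states in any finite
dimension, but it gives a strict gain for the four pure qubit states of a
regular tetrahedron. Such receivers are also shown to attain the Holevo
capacity of a pure-state channel if and only if the signal states contain an
orthonormal basis of their span.
\end{abstract}

\maketitle

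\section{Adaptive Receivers and Filtering Equations}

The coding theory of quantum signals, whose superadditive character was found
in \cite{Hol79} and whose capacity formula was proved in
\cite{HJSWW,Hol98,SW97}, relies on joint measurements of long blocks of
outputs. The cost of measuring each output with its own apparatus has been
studied for general channels \cite{FN,Shor} and for optical ones
\cite{CGZ,RMG}. If every output is measured only once, it does not help to
choose the measurements according to earlier results \cite{FN,RMG}. Shor
\cite{Shor} discovered that it can help to measure all the outputs partially,
decode a part of the message, and then return to them.

A channel is here a finite family of density operators $\rho_x$,
$x\in\mathcal X$, on a Hilbert space $\mathcal H$ of dimension $d<\infty$. A
codeword $x_1\ldots x_n$ produces the state
$\rho_{x_1}\otimes\cdots\otimes\rho_{x_n}$, whose factors we call sites. An
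\emph{adaptive receiver} performs finitely many steps. At each step it uses
the earlier outcomes to choose a site and an instrument with finitely many
outcomes, and applies the instrument to that site. A site may have its own
quantum memory and may be visited any number of times. Thus the receiver is an
arbitrary $n$-party protocol of local operations and classical communication.

We may assume that each outcome has one Kraus operator, since a finer outcome
can be ignored. Let $V_i$ be the product of the Kraus operators applied at the
site $i$, and call $M_i=V_i^\dagger V_i$ the effect of this site. The
transcript $Y$ of all the outcomes has the probability
\begin{equation}
\mathsf P(Y|x_1\ldots x_n)=\prod_{i=1}^n\tr\rho_{x_i}M_i(Y).  \label{1.1}
\end{equation}
More generally, a \emph{separable receiver} is any finite positive
operator-valued measure (POVM) whose elements are products of positive
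operators, whether or not it can be performed step by step.

Let $C_{1,A}$ and $C_{\mathrm{sep}}$ be the suprema of the rates, in nats per
site, at which these two classes can decode with vanishing average error.
Admitting limits of such receivers does not change these numbers. Let
$C_{1,1}$ be the maximum of the mutual information $I(X;Y)$ over priors and
POVMs on one site, and let
$\chi=\max_p\left[S(\sum p_x\rho_x)-\sum p_xS(\rho_x)\right]$ be the Holevo
capacity, where $S$ is the von Neumann entropy. Then
\begin{equation*}
C_{1,1}\leq C_{1,A}\leq C_{\mathrm{sep}}\leq\chi .
\end{equation*}
Shor bounded $C_{1,A}$ by a supremum over one-site protocols of unbounded
length. He proved that $C_{1,A}=C_{1,1}$ for two pure states, and that
$C_{1,A}>C_{1,1}$ for certain triples of pure states in dimension three. He
conjectured that there is no simpler example,\footnote{The conjectures are
paraphrased from our memory of \cite{Shor}. No proof below depends on their
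wording.} in the sense that
\begin{enumerate}
\item[(A)] $C_{1,A}=C_{1,1}$ for two mixed states in any dimension;
\item[(B)] $C_{1,A}=C_{1,1}$ for any set of pure states in dimension two.
\end{enumerate}
Behind these conjectures lies the question of when $C_{1,A}=\chi$, that is,
when entangling measurements can be dispensed with. We know of no earlier
solution of (A) or (B), or of this question for general pure-state channels.

Our tool is the description of an observed system by the linear filtering
equation
\begin{equation}
\mathrm dV_s+KV_s\,\mathrm ds=\sum_yL_yV_s\,\mathrm dW_y,\qquad
K+K^\dagger=\sum_yL_y^\dagger L_y,  \label{1.2}
\end{equation}
as treated by Belavkin \cite{Bel}, where the $W_y$ are independent Wiener
processes. The idea that we take from \cite{Bel} is to leave the solution
unnormalized and to work with the positive operator martingale
$M_s=V_s^\dagger V_s$. For an initial state $\rho$, the observed record has
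the density $\tr\rho M_s$ with respect to the Wiener measure. The martingale
does not depend on $\rho$, so the actual record can be compared with the
record of a fictitious input. It is also continuous, so it cannot jump over
the configurations in which information is lost.

Every step of an adaptive receiver can be put in this form. Suppose that a
site has accumulated the operator $V$ and that its next instrument has the
Kraus operators $A_y$. Its effect splits as $M=\sum_yM_y$, where
$M_y=V^\dagger A_y^\dagger A_yV$, and we discard the outcomes with $M_y=0$.
Store the outcome in a pointer by taking $V_0=\sum_yA_yV\otimes|y\rangle$, and
observe the pointer with $L_y=\frac12I\otimes|y\rangle\langle y|$ and
$K=\frac18I$. The solution of (\ref{1.2}) gives
\begin{equation*}
M_s=\sum_ye^{W_y(s)-s/2}M_y .
\end{equation*}
In probabilistic terms, the outcome $y$ is drawn with its usual probability
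and is then \emph{disclosed gradually}: the record $W(s)$ is an independent
Brownian motion with the drift $1$ added to its $y$-th coordinate. We compress
$0\leq s\leq\infty$ into one unit of a new time $t$ for each step, so that an
outcome is known at the end of its interval.

The normalized effect of a fixed site is now defined at all times. It equals
\begin{equation}
m_t=\frac{\sum_ye^{W_y(s)}M_y}{\sum_ye^{W_y(s)}\tr M_y}  \label{1.3}
\end{equation}
during the steps at this site, and it is constant during the other steps. It
is a continuous process of density operators with $m_0=I/d$. By the Bayes
formula, $m_t$ is a martingale under any law for which the outcomes at this
site have, given the past, the probabilities
\begin{equation}
\tr M_y/\tr M  \label{1.4}
\end{equation}
of a maximally mixed input. The law of the outcomes at the other sites is
irrelevant for this. Slowing down a local measurement is a device introduced
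for state discrimination in \cite{BDF}; see also \cite{OB,KKB}.

In the next sections we prove (A), even for separable receivers, and disprove
(B). We then show that a pure-state channel has $C_{1,A}=\chi$ only when its
signal states contain an orthonormal basis of their span. We do not obtain a
general formula for $C_{1,A}$, and the criterion for $C_{1,A}=\chi$ remains
open for mixed states.

\section{The Capacity of Binary Channels.}

The fictitious input in this section is a faithful state $\tau$, the same at
every site. The measured relative entropy $D_M(\rho\|\tau)$ is the supremum,
over all POVMs $(E_y)$, of the classical relative entropy $D(P\|Q)$ of
$P(y)=\tr\rho E_y$ and $Q(y)=\tr\tau E_y$. We use the variational formula of
\cite{BFT},
\begin{equation}
D_M(\rho\|\tau)=\sup_{A>0}\left[\tr\rho\log A-\log\tr\tau A\right].
\label{2.1}
\end{equation}
To recall its proof, take $A=\sum_y(P(y)/Q(y)+\varepsilon)E_y$. The operator
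Jensen inequality \cite{HP} gives $D(P\|Q)\leq\tr\rho\log A$, while
$\tr\tau A=1+\varepsilon$. Conversely, the bracket in (\ref{2.1}) is at most
the relative entropy obtained by measuring in an eigenbasis of $A$. This also
shows that orthonormal bases suffice. Since $\tau>0$, the supremum over them
is attained. Related variational formulas for other measured divergences are
given in \cite{FFF}.

For $A>0$ put
\begin{equation*}
\Delta_x(A)=\exp\tr\rho_x\log A .
\end{equation*}
This function is log-concave, because the logarithm is operator concave, and
it is homogeneous of degree one. Hence it is concave. The following theorem
proves (A) and expresses the capacity as a concave maximization problem.

\begin{theorem}
Every channel satisfies
\begin{equation}
C_{\mathrm{sep}}\leq\Gamma:=\inf_{\tau>0}\max_xD_M(\rho_x\|\tau),  \label{2.2}
\end{equation}
where $\tau$ ranges over faithful states. If $\mathcal X=\{0,1\}$, then
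\begin{equation}
C_{1,1}=C_{1,A}=C_{\mathrm{sep}}
=\log\sup_{0<T<I}\left[\Delta_0(T)+\Delta_1(I-T)\right].  \label{2.3}
\end{equation}
\end{theorem}

\begin{proof}
Let $\bigotimes_iM_i(y)$ be the elements of a separable receiver. Fix a
codeword, let $P$ be the law (\ref{1.1}) of the outcome, and let $Q$ be its
law for the input $\tau^{\otimes n}$. Then
\begin{equation*}
D(P\|Q)=\sum_{i=1}^n\sum_yP(y)\log\frac{\tr\rho_{x_i}M_i(y)}{\tr\tau M_i(y)}.
\end{equation*}
Averaging the identity $\sum_y\bigotimes_jM_j(y)=I$ over the sites $j\neq i$
shows that
\begin{equation*}
F_i(y)=M_i(y)\prod_{j\neq i}\tr\rho_{x_j}M_j(y)
\end{equation*}
is a POVM on one site. We have $\tr\rho_{x_i}F_i(y)=P(y)$, and for $P(y)>0$
the ratio under the logarithm is unchanged when $M_i(y)$ is replaced by
$F_i(y)$. Hence $D(P\|Q)\leq\sum_iD_M(\rho_{x_i}\|\tau)$. For any random
codeword, the mutual information is at most the average of $D(P\|Q)$. Fano's
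inequality now gives (\ref{2.2}).

For two letters and $A>0$ define
\begin{equation*}
\Lambda(A)=\sup\{\Delta_0(A_0)+\Delta_1(A_1):A_0,A_1>0,\ A_0+A_1=A\}.
\end{equation*}
This function is finite, positive, concave and homogeneous, and the right side
of (\ref{2.3}) is $\log\Lambda(I)$. Choose a Hermitian supergradient $B$ of
$\Lambda$ at $I$. Homogeneity gives $\tr B=\Lambda(I)$ and
$\Lambda(A)\leq\tr BA$ for all $A>0$. In particular $B\geq0$. Taking
$A_x=\theta A$ and letting $\theta\uparrow1$ shows that
$\Delta_x(A)\leq\Lambda(A)$. Therefore the faithful state
$\tau=(1-\varepsilon)B/\Lambda(I)+\varepsilon I/d$ satisfies
\begin{equation*}
\tr\rho_x\log A-\log\tr\tau A\leq\log\Lambda(I)-\log(1-\varepsilon)
\end{equation*}
for both letters and all $A>0$. By (\ref{2.1}), $\Gamma\leq\log\Lambda(I)$.

It remains to show that $C_{1,1}\geq\log\Lambda(I)$. Given $0<T<I$, put
$T_0=T$ and $T_1=I-T$, and measure in their common eigenbasis. Their
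eigenvalues $t_x(y)$ form a probability distribution in $x$ for each outcome
$y$. Comparing it with the true posterior distribution gives
\begin{equation*}
I(X;Y)\geq\sum_{x,y}p_xP(y|x)\log\frac{t_x(y)}{p_x}
=\sum_xp_x\log\frac{\Delta_x(T_x)}{p_x}.
\end{equation*}
For $p_x$ proportional to $\Delta_x(T_x)$, the last sum equals
$\log[\Delta_0(T_0)+\Delta_1(T_1)]$.
\end{proof}

\section{An Adaptive Gain for the Tetrahedron.}

Write qubit states as $\rho=\frac12(I+r\cdot\sigma)$, where
$\sigma=(\sigma_1,\sigma_2,\sigma_3)$ are the Pauli matrices, and put
\begin{equation*}
J(u)=\tfrac12(1+u)\log(1+u)+\tfrac12(1-u)\log(1-u).
\end{equation*}
Two pure states with the Bloch vectors $(\pm a,0,b)$ have $C_{1,1}=J(a)$. This
known value \cite{Lev} also follows from (\ref{2.3}). Indeed, the concave
objective is invariant under transposition of $T$ and under
$T\mapsto I-\sigma_3T\sigma_3$. So we may take $T=\frac12(I+u\sigma_1)$, and
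then $u=a$ is optimal.

We shall use the two-stage scheme of \cite{Shor}. Let $\kappa$ be an auxiliary
random variable correlated with the letter $X$. Apply to the signal a fixed
instrument with outcome $Y$, and then a POVM which depends on $(\kappa,Y)$ and
has outcome $Z$. Then
\begin{equation}
C_{1,A}\geq I(\kappa;Y)+I(X;YZ|\kappa).  \label{3.1}
\end{equation}
For the proof take a random superposition code, in which a first message
selects a word $\kappa^n$ and a second message selects a word $X^n$ drawn
conditionally on $\kappa^n$. On average over the code, $\kappa^n\to Y^n$ is a
memoryless channel, so the first message can be decoded at any rate below
$I(\kappa;Y)$. A receiver that is told $\kappa^n$ can apply the appropriate
second measurements and decode the second message at any rate below
$I(X;YZ|\kappa)$. The actual receiver uses its estimate of $\kappa^n$ instead.
The two receivers behave identically when this estimate is correct, so the
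error probability is at most the sum of the two errors.

The first instrument will have the Kraus operators $M_\pm^{1/2}$, where
\begin{equation}
M_\pm=\tfrac12(I\pm\varepsilon\,e\cdot\sigma)  \label{3.2}
\end{equation}
and $e$ is a unit vector. This is one binary step, of duration
$\varepsilon^2$, of the martingale generated by (\ref{1.2}) with
$L=\frac12e\cdot\sigma$. Both the information that it gains and the damage
that it causes are of the order $\varepsilon^2$, and we have to compare them.

From now on let $a=\sqrt{2/3}$ and $b=\sqrt{1/3}$. The unit vectors
\begin{equation}
r_{1,2}=(\pm a,0,b),\qquad r_{3,4}=(0,\pm a,-b)  \label{3.3}
\end{equation}
form a regular tetrahedron. We need two numerical inequalities, which follow
from $\artanh a=\log(\sqrt2+\sqrt3)$ and $J(a)=a\artanh a-\frac12\log3$:
\begin{equation}
a\artanh a=0.9358\ldots<1,\qquad
J(a)=0.3865\ldots>\tfrac43\log\tfrac43=0.3835\ldots  \label{3.4}
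\end{equation}
The next theorem disproves (B). Its proof treats separately the two
possibilities for $C_{1,1}$, so the value of $C_{1,1}$ is not needed.

\begin{theorem}
The four pure qubit states (\ref{3.3}) have $C_{1,A}>C_{1,1}$.
\end{theorem}

\begin{proof}
Write $C=C_{1,1}$. Any two of the states have the capacity $J(a)$, so
$C\geq J(a)$.

Suppose first that $C=J(a)$. Use the uniform prior, let $\kappa$ indicate the
pair $\{1,2\}$ or $\{3,4\}$, and take $e=(0,0,1)$ in (\ref{3.2}). Then
$I(\kappa;Y)=J(\varepsilon b)$. In the second stage measure $\sigma_1$ for the
first pair and $\sigma_2$ for the second. For $j=1,2$ we have
$M_\pm^{1/2}\sigma_jM_\pm^{1/2}=\frac12\sqrt{1-\varepsilon^2}\,\sigma_j$.
Hence the rate (\ref{3.1}) equals
\begin{equation*}
J(\varepsilon b)+\sum_\pm\frac{1\pm\varepsilon b}2\,
J\left(\frac{a\sqrt{1-\varepsilon^2}}{1\pm\varepsilon b}\right).
\end{equation*}
With the displayed weights, the argument of $J$ in the sum has the mean
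$a\sqrt{1-\varepsilon^2}$ and the variance
$a^2b^2\varepsilon^2+O(\varepsilon^3)$. Since $J'(a)=\artanh a$ and
$J''(a)=1/b^2$, the rate is
\begin{equation*}
J(a)+\tfrac12\varepsilon^2\left(b^2+a^2-a\artanh a\right)+O(\varepsilon^3).
\end{equation*}
As $a^2+b^2=1$, it exceeds $J(a)$ for small $\varepsilon>0$ by (\ref{3.4}).

Suppose now that $C>J(a)$. By the theorem of Davies \cite{Dav} that $d^2$
outcomes of rank one suffice, and by compactness, $C$ is attained by a prior
$p$ and a finite POVM
\begin{equation*}
E_y=w_y(I+n_y\cdot\sigma),\qquad w_y>0,\quad|n_y|=1,\quad\sum_yw_y=1,\quad
\sum_yw_yn_y=0 .
\end{equation*}
Put $\bar r=\sum_xp_xr_x$, and let $U\subseteq\mathbb R^3$ be the span of the
$n_y$. The prior uses at least three letters, since $C>J(a)$. Also
$\dim U\geq2$. Otherwise the output laws $P_x(y)=w_y(1+n_y\cdot r_x)$ would
lie on a segment, and its two extreme letters would attain $C$.

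We claim that $\bar r$ is not orthogonal to $U$. If it were, the average
output law would be $w$. The optimality conditions for the prior
\cite[Theorem 4.5.1]{Gal} would then give $D(P_x\|w)=C$ for at least three
letters. For any unit vector $n$, the numbers $u_x=1+n\cdot r_x$ satisfy
$\sum u_x=4$ and $\sum u_x^2=16/3$. The tangent bound
$\log u\leq\log\frac43+\frac34u-1$ therefore gives
$\sum u_x\log u_x\leq4\log\frac43$, the value found for the tetrahedron in
\cite{Dav}. Consequently
\begin{equation*}
3C\leq\sum_{x=1}^4D(P_x\|w)\leq4\log\tfrac43 ,
\end{equation*}
which contradicts (\ref{3.4}).

Every rotation $g$ of the tetrahedron gives another optimal prior and POVM,
with the mean $g\bar r$ and the span $gU$. We claim that there are rotations
$g_1,g_2$ and a unit vector $e$ such that
\begin{equation}
e\in g_1U\cap g_2U,\qquad e\cdot g_1\bar r\neq e\cdot g_2\bar r.  \label{3.5}
\end{equation}
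Assume the contrary, so that the linear forms defined by $g\bar r$ on the
spaces $gU$ agree on all pairwise intersections. We show that there is a
vector $\mu$ with $\mu-g\bar r\perp gU$ for every $g$. This is clear if
$\dim U=3$. If $\dim U=2$, the normals of the planes $gU$ span $\mathbb R^3$,
because the rotation group of the tetrahedron is irreducible. Choose three of
the planes with independent normals. Their three lines of intersection span
$\mathbb R^3$, and the values of the forms on these lines define $\mu$. Each
of the three planes is spanned by two of the lines, so $\mu$ has the required
property on it. Any other plane is spanned by its intersections with these
three, since they have no common line, so $\mu$ has the property there too.
The spaces $gU$ span $\mathbb R^3$, so $\mu$ is unique. It is therefore
invariant under all the rotations, and hence zero. This gives $\bar r\perp U$,
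a contradiction, and proves (\ref{3.5}).

Let $\kappa$ be uniform on $\{1,2\}$, and let $(p^\kappa,E^\kappa)$ be the
optimal pair rotated by $g_\kappa$. Draw $X$ from $p^\kappa$ and apply
(\ref{3.2}) with the vector $e$ of (\ref{3.5}). The inequality in (\ref{3.5})
gives $I(\kappa;Y)>0$. Since $e\in g_\kappa U$ and $\sum_zE_z^\kappa=I$, there
are real numbers $c_z^\kappa$ with
$e\cdot\sigma=\sum_zc_z^\kappa E_z^\kappa$. For small $\varepsilon$, the
operators
\begin{equation*}
\tfrac12(1\pm\varepsilon c_z^\kappa)\,M_\pm^{-1/2}E_z^\kappa M_\pm^{-1/2}
\end{equation*}
form a POVM in $z$ for each choice of the sign. Use it in the second stage.
After summation over the sign, the two stages together measure exactly
$E^\kappa$. Thus $I(X;YZ|\kappa)\geq I(X;Z|\kappa)=C$, and (\ref{3.1}) gives
$C_{1,A}>C$.
\end{proof}

\section{The Pure-State Channels Decodable at the Holevo Rate.}

The equality $C_{1,1}=\chi$ requires an optimal ensemble of commuting states
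\cite{FN}. For mixed states the equality $C_{1,A}=\chi$ does not. To see this,
take the four states $\vartheta_k\otimes|e_j^k\rangle\langle e_j^k|$,
$j,k\in\{0,1\}$, where $\vartheta_0\neq\vartheta_1$ are commuting faithful
states and $e^0,e^1$ are mutually unbiased qubit bases. Let $c>0$ be the
capacity of the channel $k\mapsto\vartheta_k$. Subadditivity of entropy gives
$\chi\leq c+\log2$, and the scheme (\ref{3.1}) with $\kappa=k$ attains this
value. Yet an optimal ensemble must use both values of $k$, and states with
different $k$ do not commute.

For pure states there are no such examples. The bound (\ref{2.2}) reduces the
question to channels with $\chi=\log d$, where that bound says nothing. For
these channels we use the continuity of the filtering martingale (\ref{1.3}).
A receiver that loses almost no information gives, in the limit, a continuous
martingale of priors for which every surviving signal is an eigenvector of the
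average state. Such a martingale can separate orthogonal groups of signals,
but it cannot shrink the span of a connected group while that group keeps a
positive weight.

The new implication in the following theorem is (i)$\Rightarrow$(iii).
Together with Theorem 2, it shows that $C_{1,1}<C_{1,A}<\chi$ for the
tetrahedron.

\begin{theorem}
Let $\rho_x=|\psi_x\rangle\langle\psi_x|$, where the unit vectors $\psi_x$
span $\mathcal H$. The following are equivalent:
\begin{enumerate}
\item[(i)] $C_{1,A}=\chi$.
\item[(ii)] $C_{1,1}=\chi$.
\item[(iii)] The family $(\psi_x)$ contains an orthonormal basis of
$\mathcal H$.
\end{enumerate}
Moreover, $C_{\mathrm{sep}}<\chi$ whenever $\chi<\log d$.
\end{theorem}

\begin{proof}
Under (iii) we have $\log d\leq C_{1,1}\leq\chi\leq\log d$. Thus
(iii)$\Rightarrow$(ii)$\Rightarrow$(i).

We next prove the last assertion. The average state $\omega$ of an optimal
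ensemble satisfies $D(\rho_x\|\omega)\leq\chi$ for all $x$, where $D$ is the
quantum relative entropy \cite{SW01}. In particular $\omega>0$. We claim that
for a pure state $\rho=|\psi\rangle\langle\psi|$,
\begin{equation}
D_M(\rho\|\omega)\leq-\langle\psi|\log\omega|\psi\rangle=D(\rho\|\omega),
\label{4.1}
\end{equation}
with equality only if $\psi$ is an eigenvector of $\omega$. This is a case of
a known fact (see \cite{BFT}), and we give a direct proof. Let $(e_y)$ be a
basis attaining $D_M$, with the outcome laws $P$ and $Q$. If $P$ is
concentrated at one point, then
$D(P\|Q)=-\log\langle\psi|\omega|\psi\rangle$, and the claim is the strict
Jensen inequality. Otherwise let $\Pi$ be the projector onto the span of the
$e_y$ with $P(y)>0$. For a nonzero vector $v$ in its range,
\begin{equation*}
\langle v|\omega|v\rangle\leq\Big(\sum_y|v_y|\sqrt{Q(y)}\Big)^2
\leq\sum_y|v_y|^2\frac{Q(y)}{P(y)} .
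\end{equation*}
The first inequality is strict if $v$ has at least two nonzero coordinates,
because $\omega>0$. The second is strict if it has only one. Thus
$\Pi\omega\Pi<\operatorname{diag}(Q/P)$ on the range of $\Pi$. The operator
Jensen inequality and the operator monotonicity of the logarithm give
\begin{equation*}
\langle\psi|\log\omega|\psi\rangle
\leq\langle\psi|\log(\Pi\omega\Pi)|\psi\rangle<-D(P\|Q),
\end{equation*}
where the middle logarithm is taken on that range. This proves the claim.

Let $\Pi_0$ be the spectral projector of $\omega$ for the value $e^{-\chi}$.
By (\ref{4.1}), every letter with $\psi_x$ outside the range of $\Pi_0$ has
$D_M(\rho_x\|\omega)<\chi$. If $\Pi_0=0$, then $\Gamma<\chi$. If
$0\neq\Pi_0\neq I$, take
$\tau=(1-\varepsilon)\omega+\varepsilon\Pi_0/\tr\Pi_0$. Its eigenvalue on the
range of $\Pi_0$ exceeds $e^{-\chi}$, since $e^{-\chi}\tr\Pi_0<1$. So the
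letters in that range have $D_M(\rho_x\|\tau)<\chi$. For the others,
$D_M(\rho_x\|\tau)\leq D_M(\rho_x\|\omega)-\log(1-\varepsilon)<\chi$ when
$\varepsilon$ is small. Again $\Gamma<\chi$. By Theorem 1, the equality
$C_{\mathrm{sep}}=\chi$ therefore forces $\Pi_0=I$, that is, $\chi=\log d$.

It remains to deduce (iii) from $C_{1,A}=\log d$. By Fano's inequality, for
every $0<\varepsilon<1$ there are a length $n$, a random codeword $X$ and an
adaptive receiver such that $I(X;Y)\geq n(\log d-\varepsilon)$. Let
$\mathsf P$ be the joint law of $(X,Y)$, and let $\mathsf Q_0$ be the law of
$Y$ when all the sites are maximally mixed. Let $m_{i,*}$ be the final
normalized effect of the site $i$, and put
$f_i=\langle\psi_{X_i}|m_{i,*}|\psi_{X_i}\rangle\leq1$. By (\ref{1.1}),
$\mathsf P(Y|X)/\mathsf Q_0(Y)=d^n\prod_if_i$.

Define a law $\mathsf Q_i$ of the transcript step by step. At the steps on the
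site $i$ it uses the probabilities (\ref{1.4}), which are those of
$\mathsf Q_0$. At the other steps it uses the conditional probabilities of the
marginal $\mathsf P_Y$, or those of $\mathsf Q_0$ after a history of
$\mathsf P$-probability zero. Then
$\prod_i(\mathsf P_Y/\mathsf Q_i)=\mathsf P_Y/\mathsf Q_0$ almost surely under
$\mathsf P$, and so
\begin{equation}
n\log d-I(X;Y)=\sum_{i=1}^n
\left[-\mathbb E_{\mathsf P}\log f_i+D(\mathsf P_Y\|\mathsf Q_i)\right].
\label{4.2}
\end{equation}
All the terms are nonnegative. Fix a site for which the bracket is at most
$\varepsilon$, drop its index, and denote its letter by $\xi$. In particular
$\mathbb E_{\mathsf P}(1-f)\leq\varepsilon$.

We compare three laws of $(\xi,Y)$. The first is $\mathsf P$. The second,
$\mathsf Q$, draws $Y$ from $\mathsf Q_i$ and then $\xi$ from
$\mathsf P(\xi|Y)$, arbitrarily when $\mathsf P_Y(Y)=0$. By Pinsker's
inequality, its total variation distance from $\mathsf P$ is at most
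$\sqrt\varepsilon$. The third, $\mathsf R$, draws the same random codeword as
$\mathsf P$ but replaces the state at the chosen site by $I/d$. Thus
$\mathsf P$ has the density $d\cdot f\leq d$ with respect to $\mathsf R$.
Under each law, disclose the outcomes gradually as in Section 1, and add a
last interval in which $\xi$ is disclosed in the same way and $m_t$ stays
constant. This preserves the comparisons just made. Let $\mathcal F_t$ be the
filtration of the record.

Under $\mathsf R$, the condition (\ref{1.4}) holds even given the codeword.
Hence
\begin{equation*}
\eta_t=(I-\rho_\xi)m_t\psi_\xi
\end{equation*}
is a vector martingale for the filtration enlarged by the codeword. Since
$m_*^2\leq m_*$, its final value satisfies $\|\eta_*\|^2\leq f(1-f)$.
Consequently
\begin{equation*}
\mathbb E_{\mathsf R}\|\eta_*\|
\leq\left[\mathbb E_{\mathsf R}f(1-f)\right]^{1/2}
=\left[d^{-1}\mathbb E_{\mathsf P}(1-f)\right]^{1/2}\leq\sqrt{\varepsilon/d}.
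\end{equation*}
The maximal inequality and $\mathsf P\leq d\,\mathsf R$ give
$\mathsf P(\sup_t\|\eta_t\|>\lambda)\leq\sqrt{d\varepsilon}/\lambda$ for
$\lambda>0$. Also $\|\eta_t\|\leq1$, and $\|\rho_\xi-m_*\|\leq\sqrt{1-f}$ in
the operator norm. Therefore the variable
\begin{equation*}
Z=\sup_t\|\eta_t\|+\|\rho_\xi-m_*\|\leq2
\end{equation*}
satisfies
\begin{equation}
\mathbb E_{\mathsf Q}Z\leq\mathbb E_{\mathsf P}Z+2\sqrt\varepsilon
\leq2(d\varepsilon)^{1/4}+3\sqrt\varepsilon .  \label{4.3}
\end{equation}

Now work under $\mathsf Q$. The posterior distribution
$\pi_t(x)=\mathsf Q(\xi=x|\mathcal F_t)$ is a continuous martingale in the
simplex over $\mathcal X$. It starts at a deterministic point and ends at a
vertex. For a point $\pi$ of the simplex define
\begin{equation*}
\rho(\pi)=\sum_x\pi(x)\rho_x,\qquad
\delta(\pi)=\sum_x\pi(x)\left\|(I-\rho_x)\rho(\pi)\psi_x\right\|.
\end{equation*}
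The function $\delta$ is continuous. It vanishes exactly when every $\psi_x$
with $\pi(x)>0$ is an eigenvector of $\rho(\pi)$. The process $m_t$ is a
$\mathsf Q$-martingale by (\ref{1.4}), so
$\rho(\pi_t)-m_t=\mathbb E_{\mathsf Q}[\rho_\xi-m_*|\mathcal F_t]$. It follows
that
\begin{equation*}
\|\rho(\pi_0)-I/d\|\leq\mathbb E_{\mathsf Q}Z,\qquad
\delta(\pi_t)\leq\mathbb E_{\mathsf Q}[Z|\mathcal F_t].
\end{equation*}
By Doob's $L^2$ inequality,
$\mathbb E_{\mathsf Q}\sup_t\delta(\pi_t)\leq2(2\mathbb E_{\mathsf Q}Z)^{1/2}$.
These bounds tend to zero with $\varepsilon$ by (\ref{4.3}), whatever the
length of the code and the number of steps.

To pass to the limit, reparametrize $\pi$ by the sum of the quadratic
variations of its coordinates \cite[Chapter V]{RY}. The result is a continuous
martingale on $[0,\infty)$ with the same range. Its quadratic variation is
$\min(t,\zeta)$, where $\mathbb E\zeta\leq1$, and it is at a vertex for
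$t\geq\zeta$. The Burkholder--Davis--Gundy inequality gives
$\mathbb E|\pi_t-\pi_s|^4\leq\mathrm{const}\cdot|t-s|^2$, and Markov's
inequality gives $\mathbb E(1-|\pi_t|^2)\leq1/t$, where $|\cdot|$ is the
Euclidean norm. The laws are therefore tight in the space of continuous paths.
Take a weak limit along a sequence $\varepsilon\to0$. As the processes are
uniformly bounded, the limit is a continuous martingale in its own filtration.
It has a deterministic initial value, extends continuously to $[0,\infty]$,
and satisfies almost surely
\begin{equation}
\rho(\pi_0)=I/d,\qquad\delta(\pi_t)=0\ \text{ for all }t,\qquad
\pi_\infty\text{ is a vertex}.  \label{4.4}
\end{equation}

Finally we show that (\ref{4.4}) implies (iii). Join two letters if their
vectors are not orthogonal. Call a set of letters \emph{bad} if the span of
its vectors has no orthonormal basis taken from the family
$(\psi_x)_{x\in\mathcal X}$. The connected components of a set have mutually
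orthogonal spans, so a bad set has a bad component. A single letter is never
bad. Let $S_t$ be the support of $\pi_t$. A nonnegative martingale stays at
zero after reaching it, so $S_t$ is nonincreasing. By continuity, it is
constant on a right neighbourhood of each finite time.

Suppose that (iii) fails. Since $\rho(\pi_0)=I/d$, the set $S_0$ is bad and
has a bad component. Among the bad sets which, with positive probability, are
components of $S_t$ for some $t\in[0,\infty]$, choose a set $B$ of the least
cardinality. It has at least two letters, so it can be a component only at
finite times. There is therefore a rational time $s$ for which the event
$\Omega_s$ that $B$ is a component of $S_s$ has positive probability. Let
$\theta\in[s,\infty]$ be the first time from $s$ onwards at which some letter
of $B$ has zero weight. It exists because $\pi_\infty$ is a vertex.

On $\Omega_s$, the set $B$ remains a component of $S_t$ for $s\leq t<\theta$.
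By (\ref{4.4}) its vectors are eigenvectors of $\rho(\pi_t)$. They have a
common eigenvalue, because $B$ is connected. If $\Pi_B$ is the projector onto
their span, this means that
\begin{equation}
\sum_{x\in B}\pi_t(x)\rho_x=\pi_t(B)\,\frac{\Pi_B}{\tr\Pi_B}.  \label{4.5}
\end{equation}
By continuity, (\ref{4.5}) holds also at $t=\theta$. Optional stopping gives
\begin{equation*}
\mathbb E\left[1_{\Omega_s}\pi_\theta(B)\right]
=\mathbb E\left[1_{\Omega_s}\pi_s(B)\right]>0 ,
\end{equation*}
so $\pi_\theta(B)>0$ on a part of $\Omega_s$ of positive probability. On this
part, (\ref{4.5}) shows that the proper subset $B\cap S_\theta$ of $B$ has the
same span as $B$. It is therefore bad and has a bad component. This is also a
component of $S_\theta$, and it is smaller than $B$. As there are only
finitely many sets of letters, this contradicts the choice of $B$. Hence (iii)
holds.
\end{proof}

\end{document}
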